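\documentclass[12pt]{amsart}
\usepackage[margin=2.9cm]{geometry}
\usepackage{amssymb,amsmath,enumerate}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cS}{\mathcal S}
\newcommand{\tf}{\tilde f}
\newcommand{\tu}{\tilde u}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theo]{Remark}
\newtheorem{example}[theo]{Example}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
Let $D$ be a uniformly strongly linearly convex domain of class $\cC^k$, $k\ge3$, in a complex Hilbert space. We construct a stationary disc through every point of $D$ in every direction, and show that it is the only extremal disc for these data. We deduce that the Kobayashi metric and the pluricomplex Green function of $D$ are of class $\cC^{k-1}$ and that $D$ has a circular representation. The estimates do not depend on the dimension.
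\end{abstract}

\title[Stationary discs in Hilbert spaces]{Stationary discs and Lempert's theory for strongly linearly convex domains in Hilbert spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

The invariant metrics of Carath\'eodory and Kobayashi are among the basic tools for comparing complex domains. On a bounded simply connected planar domain they are read off from the Riemann map, and are therefore smooth. In higher dimension they are only defined by extremal problems, and their regularity is a delicate question.

The model case is the unit ball, whose extremal discs are its sections by complex lines. Lempert discovered that much of this picture survives on strongly convex domains \cite{le1}, and more generally on {\em strongly linearly convex} ones \cite{le2}, for which the Hessian of a defining function is required to be positive only on complex tangent vectors. Let $\Delta$ be the unit disc, and denote by $\kappa_D$ and $k_D$ the Kobayashi metric and distance of a domain $D$. A holomorphic map $f:\Delta\to D$ is {\em extremal} for $(z,v)$ if $f(0)=z$ and $f'(0)=v/\kappa_D(z,v)$. Lempert's result may be summarized as follows; see also \cite{ko-wa}.

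\begin{theo}\cite{le1,le2}\label{theolem}
Let $D\subset\C^n$ be a smoothly bounded strongly linearly convex domain. Each point and direction determine a unique extremal disc, which is smooth up to the boundary. The discs centered at $z$ foliate $\overline D\setminus\{z\}$, and $\kappa_D$ and $k_D$ are smooth away from the zero section and the diagonal.
\end{theo}

In infinite dimension, the part of this theory that follows from convexity and weak compactness has long been known. Dineen, Timoney and Vigu\'e \cite{dtv} proved that the Carath\'eodory and Kobayashi distances of a convex domain agree. Dineen and Timoney \cite{di-ti} studied the existence and uniqueness of complex geodesics in convex domains of Banach spaces, and their continuity up to the boundary for suitably uniformly convex unit balls. A recent uniqueness result is given by Nikolov and Zwonek \cite{ni-zw}. In Hilbert spaces, we also mention the characterizations of the ball by Kim and Krantz \cite{ki-kr} and Kim and Ma \cite{ki-ma}, and the work of Lamel \cite{la} on its local automorphisms. To our knowledge, the regularity theory has remained open in infinite dimension, even for small perturbations of the ball. Without convexity, so has the existence of extremal discs.

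Our purpose is to extend Theorem \ref{theolem} to Hilbert spaces. Since the boundary is no longer compact, we ask that the hypotheses hold with uniform constants (Definition \ref{defslc}); in $\C^n$ this is automatic. We write $I_z=\{v \ |\ \kappa_D(z,v)<1\}$, and agree that $k-j=k$ if $k=\infty$ or $k=\omega$.

\begin{theo}\label{theomain}
Let $H$ be a complex Hilbert space of dimension at least two, and let $D\subset H$ be a uniformly strongly linearly convex domain of class $\cC^k$, where $k\in\{3,4,\ldots,\infty,\omega\}$.
\begin{enumerate}[i.]
\item For $z\in D$ and $v\ne0$ there is exactly one extremal disc $f_{z,v}$. It is stationary and has a holomorphic left inverse. The map $(z,v,\zeta)\mapsto f_{z,v}(\zeta)$ is of class $\cC^{k-2}$ on $D\times(H\setminus\{0\})\times\overline\Delta$.
\item The metric $\kappa_D$ and the distance $k_D$ coincide with those of Carath\'eodory. They are of class $\cC^{k-1}$ away from the zero section and the diagonal respectively, and $\kappa_D(z,\cdot)^2$ is strongly convex.
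\item The circular representation, defined by $\Psi_z(v)=f_{z,v}(\kappa_D(z,v))$ and $\Psi_z(0)=z$, is a homeomorphism of $\overline{I_z}$ onto $\overline D$. It is a $\cC^{k-2}$ diffeomorphism of $\overline{I_z}\setminus\{0\}$ onto $\overline D\setminus\{z\}$.
\end{enumerate}
\end{theo}

In particular, the homogeneous complex Monge--Amp\`ere equation with a logarithmic pole has a regular solution in infinitely many variables.

\begin{cor}\label{corgreen}
Let $D$ be as in Theorem \ref{theomain}. The pluricomplex Green function with pole $z$ is $g_z=\log\tanh k_D(z,\cdot)$. It is of class $\cC^{k-1}$ on $\overline D\setminus\{z\}$ and vanishes on $\partial D$. At each point, the kernel of its Levi form is the line tangent to the extremal disc issued from $z$, and its real Hessian is positive definite on the complex tangent space of the level set.
\end{cor}

The proof is quantitative, and gives the following information in $\C^n$ as well.

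\begin{cor}\label{cordim}
Assume that $k$ is finite, and that the constant $K$ of Definition \ref{defslc} also bounds the derivatives of order at most $k$ of the defining function near $\partial D$. Let $\dist(z,\partial D)\ge\delta_0>0$. Then the derivatives of orders $1$ to $k-1$ of $\kappa_D(z,\cdot)$ on the unit sphere, and of $g_z$ on $\{y\in\overline D\ |\ \|y-z\|\ge\delta_0\}$, are bounded in terms of $K$, $k$ and $\delta_0$ only.
\end{cor}

Like Lempert, we use stationary discs and the continuity method. In finite dimension, the linearized Riemann--Hilbert problem is solved by factoring matrix functions or computing partial indices \cite{le1,fo,gl}, and limits of discs are obtained by compactness. Neither argument applies directly here. We treat the linearized problem as a saddle point problem in the sense of Brezzi \cite{br}. The identity which makes this problem coercive also gives an a priori estimate of the discs. Together they bound the inverse of the linearization, so that completeness can replace compactness. The domain is never deformed: we construct one small disc and move it to all the others.

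Section 1 contains the geometry of strongly linearly convex domains, the function spaces and the definition of stationary discs. These discs are constructed in Section 2. In Section 3 we show that they take all directions and fill the domain. Theorem \ref{theomain} and its corollaries are proved in Section 4.

\section{Preliminaries}

The space $H$ need not be separable. We write $\xi\cdot v$ for the value of $\xi\in H^*$ at $v\in H$. For a real function $r$, we define $\partial r\in H^*$ by $dr(v)=2\re\partial r\cdot v$. We set $\delta(z)=\dist(z,\partial D)$, and normalize the Poincar\'e distance so that $\tanh k_\Delta(0,\zeta)=|\zeta|$.

\subsection{Strongly linearly convex domains}

\begin{defi}\label{defslc}
A domain $D\subset H$ is {\em uniformly strongly linearly convex} if there are $K\ge1$ and a $\cC^3$ function $r:H\to\R$ such that $D=\{r<0\}$, $\partial D=\{r=0\}$, the diameter of $D$ is at most $K$, and
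\begin{enumerate}[(a)]
\item $\|d^jr\|\le K$ for $j=1,2,3$,
\item $\|\partial r\|\ge1/K$ on $\partial D$ and $|r|\ge\delta/K$ on $D$,
\item $d^2r(x)(v,v)\ge\|v\|^2/K$ whenever $x\in\partial D$ and $\partial r(x)\cdot v=0$.
\end{enumerate}
It is {\em of class $\cC^k$} if, in addition, $r$ is of class $\cC^k$ near $\partial D$.
\end{defi}

Nothing is gained by allowing Banach spaces. Indeed, by (a) and (c) the Levi form at a boundary point defines an equivalent Hilbert norm on a closed hyperplane.

\begin{example}
The ball, its $\cC^3$ small perturbations and the ellipsoids $\{\|z\|^2+\lambda\re z_1^2<1\}$, $0<\lambda<1$, satisfy the definition. So do their images under $z\mapsto z/(1-az_1)$, if the denominator stays away from $0$. These images need not be convex, since a M\"obius image of an ellipse need not be. Already in $\C^2$, some strongly linearly convex domains are not biholomorphic to convex ones \cite{pf-zw}.
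\end{example}

From now on $D$ is as in Theorem \ref{theomain}. Unless stated otherwise, $c$ and $C$ denote positive constants depending only on $K$ and, when a base point $z\in D$ is involved, on a lower bound $\delta_0$ for $\delta(z)$.

Split a vector into its complex tangent and normal parts. Conditions (a)--(c) then give $\varepsilon=\varepsilon(K)>0$ such that, on the collar $N=\{\dist(\cdot,\partial D)<\varepsilon\}$,
\begin{equation}\label{eqhess}
\|\partial r\|\ge c,\qquad d^2r(v,v)\ge c\|v\|^2-C|\partial r\cdot v|^2\quad(v\in H).
\end{equation}

\begin{lemma}\label{lemin}
Let $f:\overline\Delta\to D\cup N$ be continuous and holomorphic on $\Delta$, with $f(\partial\Delta)\subset\partial D$ and $f(0)\in D$. Then $f(\Delta)\subset D$.
\end{lemma}
\begin{proof}
By (\ref{eqhess}), $\rho=e^{Ar}-1$ is plurisubharmonic on $N$ for large $A$. On the open set $\{r\circ f>0\}$ the function $\rho\circ f$ is subharmonic with zero boundary values, so this set is empty. By the maximum principle, the closed subset $\{r\circ f=0\}$ of $\Delta$ is also open. It does not contain $0$, so it is empty too.
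\end{proof}

The next lemma is a quantitative form of the classical passage from local to global linear convexity (see \cite{aps}).

\begin{lemma}\label{lemglob}
We have the following:
\begin{enumerate}[i.]
\item $|\partial r(x)\cdot(y-x)|\ge c\|y-x\|^2$ for $x\in\partial D$ and $y\in\overline D$.
\item If $F:D\to\Delta$ is holomorphic and $F(z)=0$, then $1-|F|\ge c|r|$ on $D$.
\end{enumerate}
\end{lemma}
\begin{proof}
Taylor's formula and (\ref{eqhess}) give $c_1,\sigma_0>0$, depending on $K$, such that for $x\in N$, $\|e\|=1$ and $0<\sigma\le\sigma_0$,
\begin{equation}\label{eqcircle}
|\partial r(x)\cdot e|\le c_1\sigma\ \Longrightarrow\ r(x+\tau e)\ge r(x)+c_1\sigma^2\ \text{ for all }|\tau|=\sigma.
\end{equation}
Let $\delta(z)\ge\delta_0$ and $\sigma=\min(\sigma_0,\delta_0/4)$. Fix $\eta_0>0$ with $\eta_0<c_1\sigma^2$ and $K\eta_0<\min(\varepsilon,\delta_0/2)$. Let $S$ be the component containing $z$ of the section of $D$ by a line $z+\C e$. If $x\in S$ and $r(x)\ge-\eta_0$, then $x\in N$ and $\|x-z\|>\sigma$. It follows that $|\partial r(x)\cdot e|>c_1\sigma$, for otherwise the circle in (\ref{eqcircle}) would miss $D$ and separate $x$ from $z$. Hence, for $0<\eta\le\eta_0$, the gradient flow of $-r|_S$ retracts $S$ onto $S\cap\{r\le-\eta\}$. We obtain:
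\begin{itemize}
\item[$(*)$] each $y\in S$ with $r(y)\le-\eta$ is joined to $z$ by a path in $S$ on which $\delta\ge\eta/K$.
\end{itemize}
Consider the set of $y\in D$ for which there is a path $\gamma$ from $0$ to $1$ in $\C$ with $z+\gamma(y-z)\subset D$. It is open and contains a ball around $z$. It is also closed in $D$. Indeed, if $y_j\to y\in D\setminus\{z\}$, then $(*)$ provides uniformly bounded paths $\gamma_j$ with $z+\gamma_j(y_j-z)$ at a fixed distance from $\partial D$, and $\gamma_j$ serves for $y$ when $j$ is large. Thus all sections of $D$ by complex lines are connected.

To prove i., we may take $y\in D$. Set $e=(y-x)/\|y-x\|$ and $\sigma=\min(1/2,\sigma_0/K)\|y-x\|$. If $|\partial r(x)\cdot e|\le c_1\sigma$, the circle in (\ref{eqcircle}) misses $\overline D$. So does the circle of center $x'$ and radius $\sigma$ in the line through $x'$ and $y$, for $x'\in D$ close to $x$. This circle separates $x'$ from $y$, a contradiction.

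To prove ii., let $|a|=1$ and $u=1-\re(aF)$. This function is positive and pluriharmonic, and $u(z)=1$. A planar set of diameter at most $K$ is covered by a bounded number of discs of radius $\eta/4K$. So $(*)$ and Harnack's inequality give $u\ge c(K,\eta)$ on $\{r\le-\eta\}$. Now let $y\in D\cap N$, and let $e$ be the unit vector with $\partial r(y)\cdot e=-\|\partial r(y)\|$. For some $R=R(K)$, Taylor's formula gives $r(y+\tau e)\le r(y)-c\re\tau$ when $|\tau-R|\le R$. Therefore $D$ contains the disc $\{y+\tau e\ |\ |\tau-R|<R+|r(y)|/K\}$, and $r\le-cR$ at its center. Taking $\eta=\min(\eta_0,cR)$ and applying Harnack's inequality in this disc, we get $u(y)\ge c|r(y)|$. As $a$ is arbitrary, ii. follows.
\end{proof}

\subsection{Spaces of discs}
Integrals are mean values over $\partial\Delta=\{e^{i\theta}\}$, and $u_\theta$ is the derivative in $\theta$. For a Hilbert space $E$, let $W(E)$ be the Sobolev space of maps $u:\partial\Delta\to E$ with $\|u\|_W^2=\|u\|_2^2+\|u_\theta\|_2^2<\infty$. Let $\cA(E)$ and $W_-(E)$ be the subspaces of maps with only nonnegative, respectively negative, frequencies, and let $\Pi$ be the orthogonal projection onto negative frequencies. Elements of $\cA(E)$ extend holomorphically to $\Delta$. The Cauchy--Schwarz inequality, applied to Fourier series, gives
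\begin{equation}\label{eqsob}
\|u\|_\infty\le C\|u\|_W,\qquad\|u(\zeta)-u(\zeta')\|\le C|\zeta-\zeta'|^{1/2}\|u\|_W,
\end{equation}
on $\partial\Delta$, and on $\overline\Delta$ if $u\in\cA(E)$. Here $C$ is absolute. In particular, products are continuous on these spaces.

If $\varphi$ is a $\cC^{m+1}$ map between open subsets of Hilbert spaces, then $u\mapsto\varphi\circ u$ is of class $\cC^m$ on $W$. This follows from $(\varphi\circ u)_\theta=d\varphi(u)u_\theta$, from (\ref{eqsob}), and from the uniform continuity of the derivatives of $\varphi$ at the compact set $u(\partial\Delta)$. The real analytic case follows by complexification.

\subsection{Stationary discs}
We use the following form of Lempert's $E$-mappings \cite{le2}.

\begin{defi}
A pair $(f,p)\in\cA(H)\times W(\R)$ with $p>0$ is a {\em stationary disc} for a function $r$ if $r\circ f=0$ on $\partial\Delta$, the lift $\tf=\zeta p\,\partial r(f)$ belongs to $\cA(H^*)$, and
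$$G=\tf\cdot(f-f(0))/\zeta$$
has no zero in $\overline\Delta$ and satisfies $s:=G(0)>0$. The disc is {\em normalized} if $s=1$. We denote by $\cS(D)$ the set of stationary discs with $f(\Delta)\subset D$.
\end{defi}

Dividing $p$ by $s$ normalizes a disc. Differentiating $r\circ f=0$ shows that the Hardy function $\tf\cdot f'$ is real on $\partial\Delta$. Hence it is constant:
\begin{equation}\label{eqnorm}
\tf\cdot f'\equiv s.
\end{equation}
The next proposition and its proof are due to Lempert in $\C^n$.

\begin{prop}\label{propleft}
Let $(f,p)\in\cS(D)$. There is a holomorphic function $F:D\to\Delta$ with $F\circ f=\mathrm{id}$ and $dF(f(\zeta))=\tf(\zeta)/s$. Moreover, $f$ is the only holomorphic map $\phi:\Delta\to D$ with $F\circ\phi=\mathrm{id}$.
\end{prop}
\begin{proof}
For $y\in D$, the function $\tf\cdot(f-y)$ has no zero on $\partial\Delta$, by Lemma \ref{lemglob}. Its number of zeros in $\Delta$ is thus independent of $y$, and equals one for $y=f(0)$. Call this zero $F(y)$. The implicit function theorem and (\ref{eqnorm}) give the first assertion. If $F\circ\phi=\mathrm{id}$, then $\tf\cdot(f-\phi)\equiv0$. The bounded map $\phi$ has radial limits in $\overline D$ almost everywhere, and Lemma \ref{lemglob} forces them to be those of $f$.
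\end{proof}

By the Schwarz lemma, it follows that $f$ is the only extremal disc for $(f(0),f'(0))$, and that
\begin{equation}\label{eqiso}
\kappa_D(f(0),f'(0))=1,\qquad\tanh k_D(f(0),f(\zeta))=|\zeta|.
\end{equation}
The same equalities hold for the Carath\'eodory metric and distance.

\section{Construction of stationary discs}

We show here that the elements of $\cS(D)$ are parametrized by $(f(0),\tf(0))$.

\subsection{An initial disc in the quadric case}\label{secquad}
Assume that $0\in\partial D$. Let $H'=\ker\partial r(0)$, choose $e$ with $\partial r(0)\cdot e=-1/2$, and write $(w,z')$ for $we+z'$. On $H'$ we have
$$\tfrac12d^2r(0)(z',z')=\ell(z',z')+\re b(z',z'),$$
where $\ell$ is Hermitian, linear in its first argument, and $b$ is symmetric and bilinear. Set $\Lambda_t(w,z')=(t^2w,tz')$ and $r_t=t^{-2}r\circ\Lambda_t$. By (a), as $t\to0$ the functions $r_t$ converge, in $\cC^3$ norm on bounded sets, to
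$$r_0=-\re w+\ell(z',z')+\re b(z',z').$$
The function $r_0$ satisfies (c), with another constant, on each bounded part of $\{r_0=0\}$. Choose $v\in H'$ with $\ell(v,v)=1$; then $|b(v,v)|<1$. Put $p_0=1$ and $f_0=(1+\zeta^2b(v,v),\zeta v)$. Then $r_0\circ f_0=0$ on $\partial\Delta$, and
$$\tf_0=\left(-\zeta/2,\ \ell(\cdot,v)+\zeta^2b(v,\cdot)\right),\qquad G_0=1+\zeta^2b(v,v)/2.$$
So $(f_0,p_0)$ is a normalized stationary disc for $r_0$.

\subsection{The Riemann--Hilbert problem and its linearization}
Consider the map
\begin{gather*}
\cF:\cA(H)\times W(\R)\to W(\R)\times W_-(H^*)\times H,\\
\cF(f,p)=\big(r\circ f,\ \Pi(p\,\partial r(f)),\ f(0)\big).
\end{gather*}
It is of class $\cC^{k-2}$ near every pair with $f(\partial\Delta)\subset\partial D$. A stationary disc with $f(0)=z$ and $\tf(0)=\xi$ solves
\begin{equation}\label{eqrh}
\cF(f,p)=(0,\xi/\zeta,z).
\end{equation}
Conversely, any solution of (\ref{eqrh}) close to a stationary disc is stationary. Indeed $G(0)$ is real by the argument leading to (\ref{eqnorm}), and the remaining conditions are open.

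Fix a normalized stationary disc, and set $m_1=\partial r(f)$ and $m_2=p\,d(\partial r)(f)$. Let $X$ be the Hardy space of holomorphic maps $\Delta\to H$ with $L^2$ boundary values which vanish at $0$. We define
$$Bu=\re m_1\cdot u,\qquad Q(u,w)=\re\int(m_2u)\cdot w=\frac12\int p\,d^2r(f)(u,w).$$
The differential of $\cF$ at $(f,p)$ is
$$L(u,q)=\big(2Bu,\ \Pi(qm_1+m_2u),\ u(0)\big).$$
Let $w\in X$. Since $pBw=\re(\tf\cdot w/\zeta)$, we have $Bw=0$ if and only if $\tf\cdot w=i\lambda_w\zeta$ for some $\lambda_w\in\R$. By (\ref{eqnorm}), this holds for $f_\theta=i\zeta f'$ with $\lambda_{f_\theta}=1$.

\begin{lemma}\label{lemid}
If $w\in X$ and $Bw=0$, then $Q(f_\theta,w)=\lambda_w$. In particular $Q(f_\theta,f_\theta)=1$.
\end{lemma}
\begin{proof}
Differentiating $\tf/\zeta=p\,\partial r(f)$ gives $(\tf/\zeta)_\theta=p_\theta m_1+m_2f_\theta$. Pair this with $w$, take real parts and integrate. The right side gives $Q(f_\theta,w)$. On the left, only the term $-i\tf(0)/\zeta$ contributes, and it gives $\re(-i\tf(0)\cdot w'(0))=\lambda_w$.
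\end{proof}

\begin{prop}\label{proplin}
Let $(f,p)$ be a normalized stationary disc for a $\cC^3$ function $r$ which satisfies (a) on a ball containing $f(\partial\Delta)$, and (c) at the points of $f(\partial\Delta)$. Assume that the $W$ norms of $f-f(0)$, $p$, $1/p$ and $1/G$ are at most $M$. Then $L$ is an isomorphism, and $\|L^{-1}\|$ is bounded in terms of $K$ and $M$.
\end{prop}
\begin{proof}
In this proof, constants depend on $K$ and $M$. Subtracting a constant from $u$, we reduce to the system
\begin{equation}\label{eqlin}
u\in X,\qquad Bu=\alpha,\qquad\Pi(qm_1+m_2u)=\beta.
\end{equation}

{\em Solution in $L^2$.} The last equation is equivalent to
\begin{equation}\label{eqweak}
Q(u,w)+\int q\,Bw=\re\int\beta\cdot w\quad\text{ for all }w\in X.
\end{equation}
For $\gamma\in L^2(\partial\Delta,\R)$, let $h$ be the Hardy function with $\re h=p\gamma$ and $\im h(0)=0$, and set
$$R\gamma=(f-f(0))\,h/G.$$
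Then $m_1\cdot R\gamma=h/p$. So $R$ is a bounded right inverse of $B:X\to L^2$.

Next, let $w\in\ker B$ and write $w=\lambda_wf_\theta+w_0$. Then $\tf\cdot w_0\equiv0$, so $w_0$ is complex tangent along $\partial\Delta$. By Lemma \ref{lemid} and (c),
\begin{equation}\label{eqcoer}
Q(w,w)=\lambda_w^2+Q(w_0,w_0)\ge c\left(\lambda_w^2+\|w_0\|_2^2\right)\ge c\|w\|_2^2.
\end{equation}
By the Lax--Milgram lemma, there is a unique $u\in R\alpha+\ker B$ satisfying (\ref{eqweak}) for $w\in\ker B$. As $X$ is the direct sum of $\ker B$ and the range of $R$, the remaining equations read
\begin{equation}\label{eqq}
\int q\gamma=\re\int\beta\cdot R\gamma-Q(u,R\gamma)\quad\text{ for all }\gamma\in L^2(\partial\Delta,\R).
\end{equation}
They determine $q\in L^2$. Thus (\ref{eqlin}) has a unique $L^2$ solution $U=(u,q)$, and $\|U\|_2\le C(\|\alpha\|_2+\|\beta\|_2)$.

{\em Regularity.} Assume $\|\alpha\|_W+\|\beta\|_W\le1$. Write $m=(m_1,m_2)$ and $U_t(\zeta)=U(e^{it}\zeta)$, and define $m_t$ likewise. Rotations preserve $X$ and commute with $\Pi$. So $U_t-U$ solves a system of the form (\ref{eqlin}), and the $L^2$ estimate yields
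\begin{equation}\label{eqboot}
\|U_t-U\|_2\le C|t|+C\big\|\,\|m_t-m\|\,\|U_t\|\,\big\|_2.
\end{equation}
By (a) and (\ref{eqsob}), $m_t-m$ is $O(|t|^{1/2})$ in $L^\infty$ and $O(|t|)$ in $L^2$, hence $O(|t|^{3/4})$ in $L^4$. Suppose that $\|U_t-U\|_2\le C|t|^\sigma$ for all $t$. Taking $t=2^{-j}$, we see that the part of $U$ with frequencies $2^j\le|n|<2^{j+1}$ has $L^2$ norm at most $C2^{-j\sigma}$. Its $L^\infty$ and $L^4$ norms are then at most $C2^{j(1/2-\sigma)}$ and $C2^{j(1/4-\sigma)}$.

We now apply (\ref{eqboot}) three times. From $\|U\|_2\le C$ we get $\sigma=1/2$, hence $\|U\|_4\le C$. From this we get $\sigma=3/4$, hence $\|U\|_\infty\le C$. Finally we get $\sigma=1$, that is, $\|U\|_W\le C$.
\end{proof}

\subsection{A priori estimates}

\begin{prop}\label{propapriori}
Let $(f,p)\in\cS(D)$ be normalized, with $f(0)=z$. Then the $W$ norms of $f-z$, $\tf$, $p^{\pm1}$ and $G^{\pm1}$ are at most $C$. Moreover $1/K\le\|\tf(0)\|\le C$.
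\end{prop}
\begin{proof}
Apply Lemma \ref{lemglob} to the left inverse of $f$. This gives $|r(f(t\zeta))|\le C(1-t)$ for $0\le t<1$ and $\zeta\in\partial\Delta$. For almost every $\zeta$, the derivative of $t\mapsto r(f(t\zeta))$ tends to $2\re\partial r(f)\cdot\zeta f'=2/p(\zeta)$ as $t\to1$. Hence $p\ge c$.

Since $|\partial r(f)\cdot f_\theta|=1/p$, Lemma \ref{lemid} and (\ref{eqhess}) give
$$2=\int p\,d^2r(f)(f_\theta,f_\theta)\ge c\int p\|f_\theta\|^2-C\int\frac1p.$$
Therefore $\|f-z\|_W\le C$.

The function $\chi=\partial r(f)\cdot(f-z)$ now satisfies $\|\chi\|_W\le C$, and $|\chi|\ge c$ by Lemma \ref{lemglob}. On $\partial\Delta$ we have $G=p\chi$, so $\im(G_\theta/G)=\im(\chi_\theta/\chi)$. The function $\log G$ belongs to $\cA(\C)$ and vanishes at $0$. By Parseval's identity,
$$\|(\log G)_\theta\|_2=\sqrt2\,\|\im(\chi_\theta/\chi)\|_2\le C.$$
This bounds $G^{\pm1}$, then $p^{\pm1}=(G/\chi)^{\pm1}$, then $\tf$. Finally $\tf(0)\cdot f'(0)=1$ and $\|f'(0)\|\le K$.
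\end{proof}

\subsection{Construction of stationary discs}

\begin{theo}\label{theodiscs}
The map $\pi:(f,p)\mapsto(f(0),\tf(0))$ is a bijection from $\cS(D)$ onto $D\times(H^*\setminus\{0\})$. Its inverse is of class $\cC^{k-2}$ with values in $\cA(H)\times W(\R)$. At the image of a normalized disc, $\|d\pi^{-1}\|\le C$.
\end{theo}

\begin{remark}
To start the continuity method, we dilate the domain and perturb a single explicit disc of the model quadric. In finite dimension this technique is used, together with partial indices, in \cite{bbm}.
\end{remark}

\begin{proof}[Proof of Theorem \ref{theodiscs}]
Let $(f_1,p_1)$ and $(f_2,p_2)$ have the same image $(z,\xi)$, and let $F_1$ be the left inverse of $f_1$. Then $(F_1\circ f_2)'(0)=s_2/s_1$. The Schwarz lemma and symmetry give $s_1=s_2$ and $F_1\circ f_2=\mathrm{id}$, so $f_1=f_2$ by Proposition \ref{propleft}. The holomorphic function $G_2/G_1$ equals $p_2/p_1$ on $\partial\Delta$, so it is constant, and $p_1=p_2$. Thus $\pi$ is injective.

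By Propositions \ref{proplin} and \ref{propapriori}, the inverse function theorem applies to $\cF$ at every normalized element of $\cS(D)$, and $\|L^{-1}\|\le C$. The nearby solutions of (\ref{eqrh}) belong to $\cS(D)$, by Lemma \ref{lemin}. Multiplying $p$ by a positive constant multiplies $\xi$ and $s$ by that constant, and $s$ is comparable to $\|\xi\|$. So the image of $\pi$ is open, $\pi^{-1}$ is of class $\cC^{k-2}$ on it, and $d\pi^{-1}$ is bounded wherever $\delta(z)^{-1}$ and $\|\xi\|^{\pm1}$ are bounded.

The image is not empty. Indeed, let $\cF_t$ be the map associated with the function $r_t$ of Section \ref{secquad}. Then $\cF_t\to\cF_0$ in $\cC^1$ norm on bounded sets, and $d\cF_0(f_0,p_0)$ is invertible by Proposition \ref{proplin}. For small $t$, the equation $\cF_t(f_t,p_t)=\cF_0(f_0,p_0)$ therefore has a solution close to $(f_0,p_0)$, which is stationary for $r_t$. Then $(\Lambda_tf_t,p_t)$ is stationary for $r$. This disc lies in $N$ and is centered at $t^2e\in D$, so it belongs to $\cS(D)$ by Lemma \ref{lemin}.

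Finally, let $(z_t,\xi_t)$, $0\le t\le1$, be a polygonal path in $D\times(H^*\setminus\{0\})$ which lies in the image for $t<t_0\le1$. The curve $\pi^{-1}(z_t,\xi_t)$ is Lipschitz on $[0,t_0)$, so it has a limit $(f,p)$ in $\cA(H)\times W(\R)$. This limit solves (\ref{eqrh}) with data $(z_{t_0},\xi_{t_0})$. By Proposition \ref{propapriori}, $p$ and $|G|$ are bounded below, and $G(0)>0$. Since $f(\overline\Delta)\subset\overline D$, Lemma \ref{lemin} shows that $(f,p)\in\cS(D)$. As $D\times(H^*\setminus\{0\})$ is polygonally connected, $\pi$ is onto.
\end{proof}

\section{Geometric properties of stationary discs}

In infinite dimension, an injective differential need not be onto. We obtain surjectivity from monotonicity for the directions of the discs, and from a homotopy for their values.

\subsection{Discs with prescribed direction}
For $(f,p)=\pi^{-1}(z,\xi)$ we set $V_z(\xi)=sf'(0)$. This map is positively homogeneous of degree one in $\xi$, and $\kappa_D(z,V_z(\xi))=s$ by (\ref{eqiso}).

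\begin{prop}\label{propdir}
The map $V_z$ is a $\cC^{k-2}$ diffeomorphism of $H^*\setminus\{0\}$ onto $H\setminus\{0\}$, and
\begin{equation}\label{eqmono}
\|dV_z(\eta)\|\le C\|\eta\|,\qquad\re\eta\cdot dV_z(\eta)\ge c\|\eta\|^2\qquad(\eta\in H^*).
\end{equation}
\end{prop}
\begin{proof}
By homogeneity we may work at a normalized disc. The first inequality follows from Theorem \ref{theodiscs}. The variation of $(f,p)$ in the direction $\eta$ is the solution $(u,q)$ of (\ref{eqlin}) with $\alpha=0$ and $\beta=\eta/\zeta$. Since $\re\xi\cdot u'(0)=\int pBu=0$, the variation of $s=\xi\cdot f'(0)$ is $\dot s=\re\eta\cdot f'(0)$. Taking $w=u$ in (\ref{eqweak}) and using (\ref{eqcoer}), we get
$$\re\eta\cdot dV_z(\eta)=\dot s^2+\re\eta\cdot u'(0)=\dot s^2+Q(u,u)\ge\dot s^2+c\|u\|_2^2.$$
In (\ref{eqq}) we have $\re\int\beta\cdot R\gamma=\dot s\int p\gamma$, and so $\|q\|_2\le C(|\dot s|+\|u\|_2)$. The same bound holds for $\eta=\int\zeta(qm_1+m_2u)$. This proves (\ref{eqmono}).

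Set $V_z(0)=0$ and identify $H^*$ with $H$ as real Hilbert spaces. By (\ref{eqmono}), $V_z$ is Lipschitz and strongly monotone. For small $\tau>0$ and any $v$, the map $\xi\mapsto\xi-\tau(V_z(\xi)-v)$ is thus a contraction, so $V_z$ is bijective. Its differential is invertible by the Lax--Milgram lemma.
\end{proof}

For $v\ne0$, let $(f_{z,v},p_{z,v})$ be the normalization of $\pi^{-1}(z,V_z^{-1}(v))$. Then $f_{z,v}$ is the unique extremal disc for $(z,v)$. By the implicit function theorem, $\kappa_D(z,v)$, $f_{z,v}$, $p_{z,v}$ and $\tf_{z,v}$ are $\cC^{k-2}$ functions of $(z,v)$, the last three with values in $W$. When $\kappa_D(z,v)=1$, we have $\delta(z)\le\|v\|\le K$, and their differentials in $v$ have norm at most $C$.

\begin{prop}\label{propjoint}
The maps $f_{z,v}(\zeta)$ and $\tf_{z,v}(\zeta)$ are of class $\cC^{k-2}$ on $D\times(H\setminus\{0\})\times\overline\Delta$. Moreover $\|f_{z,v}'\|_W\le C$.
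\end{prop}
\begin{proof}
By uniqueness,
$$f_{z,e^{it}v}(\zeta)=f_{z,v}(e^{it}\zeta),\qquad\tf_{z,e^{it}v}(\zeta)=e^{-it}\tf_{z,v}(e^{it}\zeta).$$
So $i\zeta f'_{z,v}$ is the derivative of $f_{z,v}$ in $v$ along the vector field $iv$. This gives the bound. By induction, for $j\le k-2$ the $j$-th derivative in $\zeta$ is a $\cC^{k-2-j}$ function of $(z,v)$ with values in $\cA(H)$, and (\ref{eqsob}) gives the joint regularity. If $k=\omega$, then $f_{z,v}(e^{it})=f_{z,e^{it}v}(1)$ is real analytic in $(z,v,t)$, and complexifying $t$ extends the family across $\partial\Delta$. The argument for $\tf$ is the same.
\end{proof}

Let $(u,q)$ be the variation of $(f_{z,v},p_{z,v})$ in a direction $(\dot z,\dot v)$. Then
$$0=\int pBu=\re\big(\tf(0)\cdot u'(0)+\tf'(0)\cdot\dot z\big).$$
Since $f'(0)=v/\kappa_D$ and $\tf(0)\cdot f'(0)=1$, this reads
\begin{equation}\label{eqdk}
d\kappa_D(\dot z,\dot v)=\re\big(\tf(0)\cdot\dot v+\kappa_D\,\tf'(0)\cdot\dot z\big).
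\end{equation}

\subsection{Filling the domain}\label{secfill}
We fix $z\in D$ and write $\kappa=\kappa_D(z,\cdot)$, $I=I_z$ and $\Psi=\Psi_z$. Note that $\Psi(\zeta v)=f_{z,v}(\zeta)$ for $v\in\partial I$ and $\zeta\in\overline\Delta$.

\begin{prop}\label{propfill}
The map $\Psi:\overline I\to\overline D$ is a homeomorphism, and a $\cC^{k-2}$ diffeomorphism away from $0$. Moreover $\|(d\Psi)^{\pm1}\|\le C$.
\end{prop}

Let $v\in\partial I$, $f=f_{z,v}$ and $\Gamma=\ker\tf(0)$, so that $H=\C v\oplus\Gamma$. For $x\in\Gamma$, let $u_x$, $q_x$ and $\tu_x=\zeta(q_xm_1+m_2u_x)$ be the variations of $f$, $p$ and $\tf$ when $v$ moves in the direction $x$. Their $W$ norms are at most $C\|x\|$. By (\ref{eqdk}) we have $d\kappa(x)=0$, so $u_x(0)=0$ and $u_x'(0)=x$. As $Bu_x=0$ and $\tf(0)\cdot x=0$, we get $\tf\cdot u_x\equiv0$. For $0<t\le1$,
\begin{equation}\label{eqdpsi}
d\Psi(tv)(\lambda v+x)=\lambda f'(t)+J_tx,\quad\text{ where } J_tx=u_x(t)/t\in\ker\tf(t).
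\end{equation}
The main point in Proposition \ref{propfill} is the following lemma. The function $h_x$ in its proof was used in finite dimension by Patrizio \cite{pa1,pa2}.

\begin{lemma}\label{lemJ}
For $x\in\Gamma$ and $0<t\le1$, we have $c\|x\|\le\|J_tx\|\le C\|x\|$.
\end{lemma}
\begin{proof}
The upper bound follows from (\ref{eqsob}) and the Schwarz lemma. The function $h_x=\tu_x\cdot u_x/\zeta$ belongs to $\cA(\C)$. On $\partial\Delta$ the vector $u_x$ is complex tangent, so $\re h_x=\frac p2d^2r(f)(u_x,u_x)\ge c\|u_x\|^2$. As $\|u_x/\zeta\|^2$ is subharmonic,
\begin{equation}\label{eqh}
\re h_x(\zeta)\ge c\|u_x(\zeta)/\zeta\|^2\quad\text{ on }\overline\Delta.
\end{equation}
In particular $\re h_x\ge0$ and $\re h_x(0)\ge c\|x\|^2$. By Harnack's inequality,
$$c(1-t)\|x\|^2\le\re h_x(t)\le C\|x\|\,\|J_tx\|.$$
This gives the lower bound for $t$ away from $1$.

Next consider $\Omega=(\tu_x\cdot u_{ix}-\tu_{ix}\cdot u_x)/\zeta\in\cA(\C)$. On $\partial\Delta$ we have
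$$\Omega=(m_2u_x)\cdot u_{ix}-(m_2u_{ix})\cdot u_x,$$
whose real part vanishes by the symmetry of $d^2r$. So $\Omega$ is constant. At the origin,
$$\im\Omega=\im\big(\tu_x(0)\cdot ix-\tu_{ix}(0)\cdot x\big)=\re h_x(0)+\re h_{ix}(0)\ge c\|x\|^2.$$
At $\zeta=1$ we have $|\Omega|\le C\|u_x(1)\|\,\|x\|$. Hence $\|u_x(1)\|\ge c\|x\|$. By (\ref{eqsob}), $\|u_x(t)-u_x(1)\|\le C(1-t)^{1/2}\|x\|$, which gives the lower bound for $t$ near $1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propfill}]
Denote by $E_t$ the real linear operator in (\ref{eqdpsi}). We have $\tf(t)\cdot E_t(\lambda v+x)=\lambda$, and $\tf$, $f'$ are bounded by $C$. By Lemma \ref{lemJ}, $c\|y\|\le\|E_ty\|\le C\|y\|$ for all $y\in H$. Applying (\ref{eqsob}) to $f'$ and $u_x/\zeta$, we see that $E_t$ is norm continuous on $[0,1]$, with $E_0=\mathrm{id}$. Given the uniform lower bound, a Neumann series shows that the set of $t$ for which $E_t$ is invertible is open and closed. So every $E_t$ is invertible.

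The map $\Psi$ sends $I$ into $D$ and $\partial I$ into $\partial D$. By Proposition \ref{propjoint} and the inverse function theorem, it is a local $\cC^{k-2}$ diffeomorphism of manifolds with boundary from $\overline I\setminus\{0\}$ to $\overline D\setminus\{z\}$. The Schwarz lemma and (\ref{eqiso}) give
\begin{equation}\label{eqzero}
\|\Psi(v)-z\|/K\le\kappa(v)\le\|\Psi(v)-z\|/\delta(z).
\end{equation}

Suppose that $f_{z,v}(t)=f_{z,v'}(t')$ with $v,v'\in\partial I$ and $0<t,t'<1$. Then $t=t'$ by (\ref{eqiso}). If $F$ is the left inverse of $f_{z,v}$, then $F\circ f_{z,v'}$ fixes $0$ and $t$, so it is the identity, and $v=v'$ by Proposition \ref{propleft}. Thus $\Psi$ is injective on $I$. It is also injective on $\partial I$, since disjoint neighborhoods of two boundary points with the same image would have images overlapping in $D$.

Any $y\in\overline D\setminus\{z\}$ is joined to a point of $\Psi(I\setminus\{0\})$ by a polygonal path which lies in $D\setminus\{z\}$, except possibly for $y$. Since $\|(d\Psi)^{-1}\|\le C$, a lift of an initial part of this path is Lipschitz, and so has a limit in $\overline I$. This limit is not $0$, by (\ref{eqzero}), and it can lie in $\partial I$ only at the end of the path. Hence the whole path lifts, and $\Psi$ is onto. Finally, (\ref{eqzero}) gives the continuity of $\Psi$ at $0$ and of $\Psi^{-1}$ at $z$.
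\end{proof}

\section{Regularity of the invariant metrics}

\begin{proof}[Proof of Theorem \ref{theomain}]
Part i. follows from Propositions \ref{propleft}, \ref{propdir} and \ref{propjoint}, and part iii. is Proposition \ref{propfill}. Every tangent vector and every pair of points is now carried by a stationary disc. By Proposition \ref{propleft}, the metrics and distances of Kobayashi and Carath\'eodory therefore agree.

The right side of (\ref{eqdk}) is of class $\cC^{k-2}$, so $\kappa_D$ is of class $\cC^{k-1}$. The same formula gives $\frac12d_v(\kappa_D^2)(x)=\re V_z^{-1}(v)\cdot x$. By (\ref{eqmono}),
$$c\|x\|^2\le d_v^2(\kappa_D^2)(x,x)\le C\|x\|^2.$$

By the implicit function theorem, $\Psi_z^{-1}(y)$ is of class $\cC^{k-2}$ in $(z,y)$ for $y\ne z$. By (\ref{eqiso}), so is
$$g_z(y)=\log\tanh k_D(z,y)=\log\kappa_D(z,\Psi_z^{-1}(y)).$$
The last expression extends $g_z$ to $\overline D$, with value $0$ on $\partial D$. Let $F$ be the left inverse of $f_{z,v}$. The function $g_z-\log|F|$ is nonnegative on $D$ and vanishes on $f_{z,v}(\Delta\setminus\{0\})$, so its differential vanishes there. By Proposition \ref{propleft} and continuity,
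\begin{equation}\label{eqdg}
\partial g_z(f_{z,v}(\zeta))=\frac{\tf_{z,v}(\zeta)}{2\zeta},\qquad0<|\zeta|\le1.
\end{equation}
Take $v=\Psi_z^{-1}(y)$ and $\zeta=\kappa_D(z,v)$. Then (\ref{eqdg}) shows that the differential of $g_z(y)$ in $y$ is of class $\cC^{k-2}$ in $(z,y)$, up to the boundary in $y$. Since $k_D$ is symmetric, the same holds on $D\times D$ for the differential in $z$. So $k_D$ is of class $\cC^{k-1}$ off the diagonal.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corgreen}]
The Green function is the supremum of the negative plurisubharmonic functions $\psi$ such that $\psi-\log\|\cdot-z\|$ is bounded above near $z$. For such a function, $\psi(f_{z,v}(\zeta))\le\log|\zeta|$, and so $\psi\le g_z$. On the other hand, $g_z$ is the supremum of $\log|F|$ over holomorphic $F:D\to\Delta$ with $F(z)=0$. Being continuous, it is plurisubharmonic, and by (\ref{eqzero}) it is one of the competitors. Its regularity was shown above.

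We keep the notation of Section \ref{secfill}. The Levi form of $g_z$ is nonnegative and $g_z\circ f=\log|\zeta|$, so $f'(t)$ lies in its kernel. Differentiating (\ref{eqdg}) with respect to $v$ in the direction $x\in\Gamma$, and using (\ref{eqh}), we get
$$d^2g_z(f(t))\big(u_x(t),u_x(t)\big)=\re h_x(t)\ge c\|u_x(t)\|^2/t^2.$$
Since $E_t$ is onto, the vectors $u_x(t)$ fill $\ker\tf(t)=\ker\partial g_z(f(t))$. So the Hessian and the Levi form are positive definite on this hyperplane, which is complementary to $\C f'(t)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cordim}]
By Proposition \ref{propapriori} and (\ref{eqsob}), the derivatives of $\cF$ of orders $1$ to $k-2$ at a normalized disc are bounded in terms of $K$, $k$ and $\delta_0$. The derivatives of an inverse map are controlled by those of the map and by the norm of the inverse of its differential. We apply this successively to $\cF$, $V_z$ and $\Psi_z$, using Proposition \ref{proplin}, (\ref{eqmono}) and Proposition \ref{propfill}. Derivatives in $\zeta$ are converted into derivatives in $v$ as in Proposition \ref{propjoint}, and $\kappa(\Psi_z^{-1}(y))\ge\delta_0/K$ on the set considered, by (\ref{eqzero}). This bounds the right sides of (\ref{eqdk}) and (\ref{eqdg}) together with their derivatives of order at most $k-2$.
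\end{proof}

\begin{remark}
We have not sought the optimal loss of derivatives. We also leave open whether the uniformity in Definition \ref{defslc} can be dropped.
\end{remark}

\end{document}
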